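# A Blackwell Theorem for Priors: Weak Informativity, Conservative Inference and Noninformativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans and Jang call a prior weakly informative relative to a base prior when it leads to fewer prior-data conflicts. We determine exactly when this holds in all models with a given symmetry group. It holds if and only if the new prior never understates the risk in an invariant decision problem, and if and only if the new prior arises from the base prior by a geometrically infinitely divisible perturbation. For example, adding Laplace noise weakens every location prior, for every error law and sample size. No $t$ prior and no wider normal prior has this property relative to a normal prior. We also construct weakly informative priors in models without symmetry. Finally, we prove that priors which are noninformative at a given level exist in every continuous compact model, and we obtain Jeffreys' prior as their limit.

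## 1. Introduction

An analyst has elicited a prior $\Pi_1$ but, to be safe, carries out the analysis with another prior $\Pi_2$. Which choices of $\Pi_2$ really are safe? Following Gelman (2006) and Gelman et al. (2008), it is customary to inflate the scale of $\Pi_1$ or to thicken its tails. Evans and Jang (2011) gave a criterion by which this practice can be judged: when the data are generated from $\Pi_1$, prior-data conflict should be no more frequent with $\Pi_2$ than with $\Pi_1$. They verified the criterion for normal and $t$ priors under normal sampling, and asymptotically for inverse gamma priors. They also found that increasing the scale can violate it.

Three questions remained. The first is how to produce a weakly informative prior from an arbitrary base prior. Simpson et al. (2017) remark on the lack of a general method, and Chakraborty, Nott and Evans (2022) rely on a numerical search within a parametric family. The second is whether a reduction in conflicts has anything to do with conservative inference. The third, with which Evans and Jang close, is how conflict and weak informativity are related to noninformativity.

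Our main result, Theorem 1 in Section 2, answers the first two questions for models with a symmetry group. It shows that weak informativity in all such models, conservativeness in all invariant decision problems, and an explicit noise representation are the same property. Section 3 derives constructions, including one that requires no symmetry, and Section 4 answers the third question. Section 5 gives applications and Section 6 deals with ancillaries. Apart from one limit theorem, all results are exact at every sample size. Proofs are in the Appendix.

We begin with notation. A statistic $T$ with values in $\mathcal T$ has distribution $P_\theta$, with jointly measurable density $f_\theta(t)$ relative to a $\sigma$-finite support measure $\nu$. Priors are proper unless we say otherwise, and $\Pi(h)$ denotes $\int h\,d\Pi$. A prior $\Pi_i$ has prior predictive distribution $M_i$, with density $m_i(t)=\int f_\theta(t)\,\Pi_i(d\theta)$. Conflict is signalled by a small value of

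$$p_i(t)=M_i\{u: m_i(u)\le m_i(t)\}. \tag{1}$$

Evans and Moshonov (2006) take $T$ to be minimal sufficient and $\nu$ to be volume measure. Evans and Jang (2010, 2011) adjust $\nu$ for the volume distortion caused by $T$. We regard $T$ and $\nu$ as part of the model, so both versions are included.

## 2. Comparing Priors

**Definition 1.** The prior $\Pi_2$ is *weakly informative relative to $\Pi_1$ at level $\gamma$* if $M_1(p_2\le\gamma)\le\gamma$. It is *uniformly weakly informative* if this holds for all $\gamma\in(0,1)$. Its *degree* of weak informativity at level $\gamma$ is $1-M_1(p_2\le\gamma)/\gamma$.

This is the definition of Evans and Jang (2011) whenever $p_1$ has a continuous distribution under $M_1$. Otherwise they replace $\gamma$ by a quantile of $p_1$, and uniform weak informativity in our sense implies it in theirs.

For $0<\lambda<1$, put $\Pi^\lambda=\lambda\Pi_1+(1-\lambda)\Pi_2$ and let $m^\lambda$ be its predictive density.

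**Lemma 1.** *The following are equivalent.*

*(i) $\Pi_2$ is uniformly weakly informative relative to $\Pi_1$.*

*(ii) $M_1(m_2>r)\ge M_2(m_2>r)$ for all $r>0$.*

*(iii) $\int(m_2-r)_+\,d\nu\le\int(m^\lambda-r)_+\,d\nu$ for all $r>0$ and $\lambda\in(0,1)$.*

Condition (ii) is essentially Lemma 1 of Evans and Jang (2011). Lubold and Taylor (2019) make related comparisons of densities through minimum volume sets. Condition (iii) says that moving from $\Pi_2$ toward $\Pi_1$ can only concentrate the predictive. Its equivalence with (ii) is a form of the accretivity criterion of Bénilan and Crandall (1991).

A second way to compare priors is through decisions. We identify a decision problem with its set $\mathcal R$ of risk functions $R:\Theta\to[0,\infty]$, which we require to be lower semicontinuous. This is automatic when the loss is nonnegative and lower semicontinuous in $\theta$, and $P_\theta$ is continuous in total variation. We call $R\in\mathcal R$ *Bayes for $\Pi_2$* if it minimizes $\Pi_2(R)$ and the minimum is finite.

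**Definition 2.** The prior $\Pi_2$ is *conservative relative to $\Pi_1$* in a decision problem if $\Pi_1(R)\le\Pi_2(R)$ for every $R$ that is Bayes for $\Pi_2$.

An analyst who works with $\Pi_2$ claims an average loss of $\Pi_2(R)$ and, if $\Pi_1$ is correct, incurs $\Pi_1(R)$. So a conservative prior never promises more than it delivers. Inequalities of this kind underlie the maximum entropy theory of Grünwald and Dawid (2004) and the safe probabilities of Grünwald (2016).

Now let a group $G$ act continuously on $\Theta$, where both spaces are locally compact, second countable and Hausdorff. We assume that the action is *proper*, meaning that $\{g:gC\cap C\ne\varnothing\}$ is compact for every compact $C\subset\Theta$. This covers location, scale and regression parameters, covariance matrices and directions.

A model is *invariant* if $G$ also acts measurably on $\mathcal T$, preserves $\nu$, and $f_{g\theta}(gt)=f_\theta(t)$. A decision problem is *invariant* if $R\in\mathcal R$ implies $R(g\,\cdot)\in\mathcal R$ for all $g$.

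For a probability measure $\rho$ on $G$, write $\rho*\Pi$ for the law of $g\theta$ when $g\sim\rho$ and $\theta\sim\Pi$ are independent. Convolution on $G$ is defined in the same way, and $e$ is the identity.

**Definition 3.** A probability measure $\rho$ on $G$ is *geometrically infinitely divisible* if for every $\lambda\in(0,1)$ there is a probability measure $\sigma_\lambda$ on $G$ such that

$$\rho=\sum_{j\ge1}\lambda(1-\lambda)^{j-1}\sigma_\lambda^{*j},\quad\text{or equivalently}\quad \rho=\sigma_\lambda*\{\lambda\delta_e+(1-\lambda)\rho\}. \tag{2}$$

On the real line these laws were introduced by Klebanov, Maniya and Melamed (1984). The basic example is the position of a Lévy process at an independent exponential time.

**Theorem 1.** *For any two priors $\Pi_1$ and $\Pi_2$ on $\Theta$, the following are equivalent.*

*(a) $\Pi_2$ is uniformly weakly informative relative to $\Pi_1$ in every invariant model.*

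*(b) $\Pi_2$ is conservative relative to $\Pi_1$ in every invariant decision problem in which the Bayes risk function for $\Pi_2$ is unique.*

*(c) $\Pi_2=\rho*\Pi_1$ for some geometrically infinitely divisible $\rho$.*

*If $G$ has no compact subgroup other than $\{e\}$, the uniqueness requirement in (b) can be omitted.*

No smoothness, moment or shape condition is placed on the priors. The implication from (c) to (a) and (b) gives a way to weaken any base prior, and it does not depend on the likelihood, the sample size, the level or the loss. The converse shows that there is no other way to do this. The equivalence of (a) and (b) gives the criterion of Evans and Jang a decision-theoretic meaning.

Theorem 1 does for priors what Blackwell's (1953) theorem does for experiments. The separation step in its proof follows the convolution criterion for translation experiments (Torgersen, 1972). Passing from an inequality at a maximum to a resolvent is an idea from potential theory (Berg and Forst, 1975). There is one notable difference from Blackwell's theorem. Any independent noise makes an experiment less informative, but only special noise makes a prior conservative.

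## 3. Deriving Weakly Informative Priors

### 3.1 Location Priors

Let $G=\Theta=\mathbb R^k$ act by translation. A *location model* has $f_\theta(t)=f(t-\theta)$, with $\nu$ equal to Lebesgue measure. We call $f$ a *normal mixture* if it is the convolution of some $N_k(0,\varepsilon^2I)$ density with a probability measure. For such $f$, the statistic $T$ is minimal sufficient and the predictive densities are analytic. Definition 1 then agrees exactly with that of Evans and Jang.

A hat denotes a characteristic function. A *Lévy exponent* is a function $\psi$ such that $E\exp(i\xi'L_u)=\exp\{-u\psi(\xi)\}$ for some Lévy process $L$.

**Theorem 2.** *Fix $\gamma\in(0,1)$. For the translation group, each of the following is equivalent to the conditions of Theorem 1.*

*(d) $\Pi_2$ is weakly informative relative to $\Pi_1$ at the single level $\gamma$ in every location model whose error density is a normal mixture.*

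*(e) $\hat\Pi_1=(1+\psi)\hat\Pi_2$ for some Lévy exponent $\psi$.*

Condition (e) says that $\Pi_2$ is the law of $\theta+L_{\mathcal E}$, where $\theta\sim\Pi_1$, the variable $\mathcal E$ is standard exponential, and $\theta$, $L$ and $\mathcal E$ are independent. Brownian motion gives the Laplace noise $s\sqrt{\mathcal E}Z$ with $Z\sim N_k(0,I)$. This one family already supplies any desired reduction in conflicts.

**Lemma 2.** *Let $\Pi_2$ be the law of $\theta+s\sqrt{\mathcal E}Z$. In every location model and at every level, its degree of weak informativity relative to $\Pi_1$ tends to 1 as $s\to\infty$.*

### 3.2 Scale Priors

For scale parameters the usual support measure is invariant only up to a factor. Suppose that

$$\nu(gB)=\chi(g)\nu(B),\qquad f_{g\theta}(gt)=f_\theta(t)/\chi(g), \tag{3}$$

where $\chi:G\to(0,\infty)$ is a continuous homomorphism.

**Lemma 3.** *If (3) holds, $\rho$ is geometrically infinitely divisible and $\int\chi^{-1}d\rho\le1$, then $\rho*\Pi_1$ is uniformly weakly informative relative to $\Pi_1$.*

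### 3.3 Priors for Models Without Symmetry

Call a $\sigma$-finite, possibly improper, prior $\Pi_0$ *flat* if $\int f_\theta(t)\,\Pi_0(d\theta)=1$ for $\nu$-almost all $t$. Any prior whose predictive density is finite and positive becomes flat if its predictive measure $M_0$ is used as $\nu$. With that choice, (1) is based on the Bayes factor of $\Pi_i$ against $\Pi_0$.

Given a flat $\Pi_0$, let $K$ be the following Markov kernel on $\Theta$. From $\theta$, generate $t\sim P_\theta$, and then draw a new parameter value from the posterior of $\Pi_0$ given $t$. This is the kernel that Eaton (1992) used to study admissibility.

**Theorem 3.** *(i) If $\Pi_0$ is flat, then for every $\Pi_1$ and every $\lambda\in(0,1)$ the proper prior*

$$\Pi_2=\sum_{j\ge0}\lambda(1-\lambda)^j\,\Pi_1K^j \tag{4}$$

*is uniformly weakly informative relative to $\Pi_1$. If $f_\theta(t)$ is always positive, the inequality in Lemma 1(ii) is strict whenever $0<M_2(m_2>r)<1$.*

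*(ii) Let $\Pi_0$ be proper and $\Pi_2\ne\Pi_0$. Then $\Pi_2$ is uniformly weakly informative relative to $\Pi_1$ in every model with support measure $M_0$ if and only if $\Pi_2=\lambda\Pi_1+(1-\lambda)\Pi_0$ for some $\lambda\in(0,1]$.*

To sample from (4), start with a draw from $\Pi_1$ and take a geometric number of steps of $K$. Part (ii) characterizes the robust mixture priors used in clinical trials (Schmidli et al., 2014). Apart from $\Pi_0$ itself, they are the only choices that work with no knowledge of the model.

## 4. Noninformative Priors

Definition 1 suggests what noninformativity should mean.

**Definition 4.** A prior is *noninformative at level $\gamma$* if it is weakly informative at level $\gamma$ relative to every prior.

Equivalently, its $P$-value satisfies $P_\theta(p\le\gamma)\le\gamma$ for all $\theta$. Whatever the true value, the data then contradict the prior with probability at most $\gamma$. For a prior $\Pi$ with predictive $M$, define

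$$V_\gamma(\Pi)=\min\Big\{\int\varphi\,d\nu:\ 0\le\varphi\le1,\ M(\varphi)\ge1-\gamma\Big\}.$$

This is the volume of the highest predictive density region with content $1-\gamma$.

**Theorem 4.** *Suppose that $\Theta$ is a compact metric space and that $\theta\mapsto f_\theta$ is continuous into $L^1(\nu)$. For each $\gamma\in(0,1)$, the function $V_\gamma$ attains its maximum, and every maximizer is noninformative at level $\gamma$.*

*If, in addition, the $P$-value of each prior is uniformly distributed under that prior's predictive, then the following are equivalent.*

*(i) $\Pi$ is noninformative at level $\gamma$.*

*(ii) No prior has a positive degree of weak informativity relative to $\Pi$ at level $\gamma$.*

*(iii) $\Pi$ maximizes $V_\gamma$.*

In the continuous case, then, each prior either can be strictly weakened or is already weakly informative relative to all priors. The existence proof treats the maximizer as a least favorable distribution in the sense of Lehmann (1952). Müller and Norets (2016) and Duanmu, Roy and Smith (2020) prove related existence theorems for priors whose credible sets have frequentist coverage.

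The dependence on $\gamma$ is usually unavoidable. Suppose that the model of Theorem 4 is boundedly complete, and that a prior with full support is noninformative at every level. By Lemma 1, the continuous function $\theta\mapsto P_\theta(m\le r)-M(m\le r)$ is nonpositive. Its prior mean is zero, so it vanishes identically. Completeness then forces $m$ to be almost surely constant.

For large samples the dependence on $\gamma$ disappears. Consider a sample of $n$ from a minimal exponential family with cumulant function $\kappa$. The mean $T$ of the canonical statistic has density $\ell_\theta(t)=\exp[n\{\theta't-\kappa(\theta)\}]$ relative to a measure $\mu_n$. Let $\Theta\subset\mathbb R^k$ be a compact convex set with nonempty interior, contained in the interior of the natural parameter space. Take

$$\nu_n(dt)\propto\max_{\theta\in\Theta}\ell_\theta(t)\,\mu_n(dt). \tag{5}$$

Then $1/m(t)$ is proportional to the maximum over $\Theta$ of the relative belief ratio. Hence (1) is the maximum relative belief check of Nott et al. (2020), who noted that Jeffreys' prior has limiting $P$-value 1.

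**Theorem 5.** *With support measure (5) and any fixed $\gamma\in(0,1)$, every sequence of maximizers of $V_\gamma$ converges weakly to Jeffreys' prior on $\Theta$ as $n\to\infty$.*

This parallels the derivation of Jeffreys' prior from expected information (Bernardo, 1979; Clarke and Barron, 1994), but it starts from prior-data conflict. The proof uses the familiar approximation of (5) by the Jeffreys predictive (Rissanen, 1996), which we establish in the form needed.

## 5. Applications

### 5.1 Weakening a Normal Prior

Let $\Pi_1=N_k(\mu_0,\Sigma_1)$ with $\Sigma_1$ positive definite. For any covariance matrix $S$, Theorem 2 applies to the scale mixture

$$\theta\mid\mathcal E\sim N_k(\mu_0,\ \Sigma_1+\mathcal ES). \tag{6}$$

So it suffices to add an exponentially distributed amount to the prior variance. The result is uniformly weakly informative for every error law and sample size. Also, the mean squared error of its posterior mean, when $\theta\sim\Pi_1$, is at most the average posterior variance computed under (6).

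The customary choices do not share this property. Every Lévy exponent satisfies $\operatorname{Re}\psi\ge0$ and $|\psi(\xi)|\le C(1+|\xi|^2)$. Thus (e) requires

$$1\le\operatorname{Re}(\hat\Pi_1/\hat\Pi_2)\le|\hat\Pi_1/\hat\Pi_2|\le C'(1+|\xi|^2). \tag{7}$$

If $\Pi_2$ is normal, (7) forces first equal covariance matrices and then equal means.

A $t$ prior is a scale mixture of normals that gives weight to arbitrarily small variances. For each $\varepsilon>0$ it therefore satisfies $|\hat\Pi_2(\xi)|\ge c_\varepsilon e^{-\varepsilon|\xi|^2}$. Hence $\hat\Pi_1/\hat\Pi_2\to0$ at infinity, and (7) fails again.

It follows that, *at any given level, every $t$ prior and every normal prior other than $\Pi_1$ fails to be weakly informative relative to $\Pi_1$ in some location model.* The positive results of Evans and Jang for these priors depend on the error law.

The failure of (b) can be seen directly. Take $\Pi_i=N(0,s_i^2)$, no data, and the loss $\{(\theta-a)^2-3s_2^2\}^2$. Under $\Pi_2$ the expected loss is $a^4+6s_2^4$, so the Bayes action is $a=0$. Under $\Pi_1$ this action has the larger expected loss $6s_2^4+3(s_2^2-s_1^2)^2$.

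Two successive Laplace perturbations of $\Pi_1$ also violate the upper bound in (7), although each step satisfies (e). So uniform weak informativity is not transitive.

### 5.2 Scale and Regression Models

For a sample from $N(0,\sigma^2)$, the support measure of Evans and Jang is Lebesgue measure for the root mean square. Then (3) holds with $\chi(a)=a$. For $c>0$, the Pareto variable $a=e^{c\mathcal E}$ is geometrically infinitely divisible in the multiplicative group and satisfies $a\ge1$. By Lemma 3, multiplying $\sigma$ by an independent copy of $a$ weakens every base prior at every $n$. The corresponding result of Evans and Jang is asymptotic and concerns inverse gamma priors.

Next let $y=X\beta+\sigma z$, where $X$ is $n\times k$ and $z$ has any fixed density. The group element $(b,a)$ sends $y$ to $ay+Xb$ and $(\beta,\sigma)$ to $(a\beta+b,a\sigma)$. With Lebesgue support measure, $\chi=a^n$ for $T=y$. For normal errors and $X$ of rank $k<n$, we may instead take $T$ to be the least squares estimate together with the residual norm, and then $\chi=a^{k+1}$. In either case Lemma 3 applies to the random dilation

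$$(\beta,\sigma)\mapsto\big(\beta_0+e^{c\mathcal E}(\beta-\beta_0),\ e^{c\mathcal E}\sigma\big).$$

If the base prior has $\beta\mid\sigma\sim N_k(\beta_0,\sigma^2\Sigma)$, this conditional law is unchanged, and only $\sigma$ is multiplied by a Pareto variable. By Theorem 1, the new prior is also conservative in every invariant decision problem.

### 5.3 Count Models

With counting measure, a multiple of Lebesgue measure is flat for both the binomial probability and the Poisson mean. Theorem 3 therefore applies to the original check. For $T\sim\text{Poisson}(n\theta)$, one step of $K$ draws $t$ and then a value from $\text{Gamma}_{\rm rate}(t+1,n)$.

In logistic regression with counting measure, Theorem 4 gives a noninformative prior at each level on any compact set of coefficients. If the predictive of a proper reference prior is used as support measure instead, Theorem 3 weakens every base prior on the full parameter space.

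## 6. Conditioning on Ancillaries

When an ancillary $U$ is available, Evans and Jang condition on it in (1) and in Definition 1. The priors in Theorem 1(c) and Lemma 3 remain uniformly weakly informative after this refinement, provided that $U$ is invariant.

To see this, let $w=P_\theta(U\in B)>0$. The densities $f_\theta1\{U\in B\}/w$ form a model with the same invariance as the original one. Lemma 1 then gives

$$M_1(m_2>r,\ U\in B)\ge M_2(m_2>r,\ U\in B).$$

Since $U$ has the same law under $M_1$ and $M_2$, it follows that $M_1(m_2>r\mid U)\ge M_2(m_2>r\mid U)$ almost surely for all rational $r$, and hence for all $r$. This is Lemma 1(ii) for the conditional check. In particular, samples from any location family are covered, given their configuration.

## 7. Conclusions

For a proper group action, avoiding prior-data conflict in all invariant models and being conservative in all invariant decision problems amount to the same requirement. It is met exactly by geometrically infinitely divisible perturbations of the base prior. Geometric stopping also produces weakly informative priors without symmetry. In continuous compact models, the priors that cannot be weakened are the noninformative ones.

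Some limits should be noted. The necessity part of Theorem 1 concerns a class of models, and more priors may qualify in a single model. Conservativeness refers to loss averaged over the base prior, and not to coverage at each parameter value. Noninformativity depends on the support measure, as the check itself does. For the binomial, counting measure selects the uniform prior, whereas (5) leads to Jeffreys' prior.

## Appendix

We use the following minimax theorem (Fan, 1953). Let $X$ be a compact convex set and $Y$ a convex set. If $F(x,y)$ is affine in each argument and continuous in $x$, then $\max_x\inf_yF=\inf_y\max_xF$.

**Proof of Lemma 1.** Put $F(r)=M_2(m_2\le r)$, so that $p_2=F(m_2)$. Condition (ii) says that $M_1(m_2\le r)\le F(r)$ for $r>0$, and this extends to $r=0$ by right continuity. Likewise (i) extends to $\gamma=0$ and $\gamma=1$.

Since $m_2\le r$ implies $p_2\le F(r)$, condition (i) implies (ii). Conversely, $\{r\ge0:F(r)\le\gamma\}$ is an increasing union of intervals $[0,r_j]$. So (ii) gives $M_1(p_2\le\gamma)=\lim_jM_1(m_2\le r_j)\le\gamma$.

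The set $A=\{m_2>r\}$ has finite $\nu$-measure. If (ii) holds, then

$$\int(m^\lambda-r)_+\,d\nu\ge\int_A(m^\lambda-r)\,d\nu\ge\int_A(m_2-r)\,d\nu,$$

which is (iii).

For the converse, call $r>0$ *regular* if $\nu(m_2=r)=0$. All but countably many $r$ are regular. For regular $r$, the quotient $\{(m^\lambda-r)_+-(m_2-r)_+\}/\lambda$ is dominated by $|m_1-m_2|$ and tends almost everywhere to $(m_1-m_2)1_A$ as $\lambda\to0$. Thus (iii) implies (ii) for regular $r$. Letting regular values decrease to an arbitrary $r$ completes the proof. ∎

The proof of Theorem 1 needs two lemmas. Let $C_c^+$ denote the nonnegative continuous functions on $\Theta$ with compact support.

**Lemma A.1.** *Let $\Pi$ be a prior.*

*(i) For $h\in C_c^+$, the function $g\mapsto\int h(g\theta)\,\Pi(d\theta)$ is continuous and vanishes at infinity.*

*(ii) If the measures $\rho_n*\Pi$ are tight, then so are the probability measures $\rho_n$.*

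**Proof.** For compact $C$, let $H_C$ be the compact set $\{g:gC\cap C\ne\varnothing\}$. In (i), continuity follows from dominated convergence. If $C$ contains the support of $h$, then outside $H_C$ the function is at most $\Pi(C^c)\sup h$, which can be made arbitrarily small.

For (ii), choose $C$ with $\Pi(C)\ge1/2$ and $(\rho_n*\Pi)(C^c)\le\varepsilon$ for all $n$. If $g\notin H_C$, then $gC\subset C^c$. Hence $\rho_n(H_C^c)\le2\varepsilon$. ∎

**Lemma A.2.** *Condition (c) is equivalent to each of the following.*

*For every $\lambda\in(0,1)$ there is a probability measure $\sigma_\lambda$ on $G$ with*

$$\Pi_2=\sigma_\lambda*\Pi^\lambda. \tag{A.1}$$

*For every $\lambda\in(0,1)$ and every $h\in C_c^+$,*

$$\Pi_2(h)\le\sup_{g\in G}\int h(g\theta)\,\Pi^\lambda(d\theta). \tag{A.2}$$

**Proof.** Applying the second form of (2) to $\Pi_1$ shows that (c) implies (A.1). Clearly (A.1) implies (A.2).

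Assume (A.2). The subprobability measures $\sigma$ on $G$ form a convex set that is compact in the weak* topology of $C_0(G)^*$. By Lemma A.1(i), the function

$$F(\sigma,h)=(\sigma*\Pi^\lambda)(h)-\Pi_2(h)$$

is continuous in $\sigma$. By (A.2), $\max_\sigma F(\sigma,h)\ge0$ for each $h\in C_c^+$. The minimax theorem gives a single $\sigma$ with $\sigma*\Pi^\lambda\ge\Pi_2$ as measures. The left side has mass at most 1 and the right side has mass 1. So the two are equal and $\sigma$ is a probability measure, which proves (A.1).

Now assume (A.1). For a probability measure $\sigma$ on $G$, write

$$\Gamma_\lambda(\sigma)=\sum_{j\ge1}\lambda(1-\lambda)^{j-1}\sigma^{*j}.$$

Iterating $\Pi_2=\lambda\,\sigma_\lambda*\Pi_1+(1-\lambda)\,\sigma_\lambda*\Pi_2$ gives $\Pi_2=\Gamma_\lambda(\sigma_\lambda)*\Pi_1$. By Lemma A.1(ii), there is a sequence $\lambda_n\to0$ such that $\rho_n=\Gamma_{\lambda_n}(\sigma_{\lambda_n})$ converges weakly to a probability measure $\rho$. Convolution is jointly weakly continuous, so $\Pi_2=\rho*\Pi_1$.

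It remains to show that $\rho$ is geometrically infinitely divisible. Fix $\alpha\in(0,1)$ and, for $\lambda_n<\alpha$, put $\tau_n=\Gamma_{\lambda_n/\alpha}(\sigma_{\lambda_n})$. A geometric($\alpha$) sum of independent geometric($\lambda_n/\alpha$) variables is geometric($\lambda_n$). Therefore $\rho_n=\Gamma_\alpha(\tau_n)$, that is,

$$\rho_n=\tau_n*\{\alpha\delta_e+(1-\alpha)\rho_n\}.$$

In particular $\alpha\tau_n\le\rho_n$, so the $\tau_n$ are tight. Along a further subsequence they converge to some $\tau$, and $\rho=\tau*\{\alpha\delta_e+(1-\alpha)\rho\}$. This is (2). ∎

**Proof of Theorem 1 and Lemma 3.** *Condition (c) implies (a).* We prove Lemma 3, of which this is the case $\chi=1$. Take $\sigma_\lambda$ from (2), so that (A.1) holds, and put $y=\int\chi^{-1}d\sigma_\lambda$. Since

$$\sum_{j\ge1}\lambda(1-\lambda)^{j-1}y^j=\int\chi^{-1}d\rho\le1,$$

we have $y\le1$. By (3) and (A.1),

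$$m_2(t)=\int\chi(g)^{-1}m^\lambda(g^{-1}t)\,\sigma_\lambda(dg).$$

Because $y\le1$, it follows that

$$(m_2(t)-r)_+\le\int\chi(g)^{-1}\big(m^\lambda(g^{-1}t)-r\big)_+\,\sigma_\lambda(dg).$$

For nonnegative $\varphi$, (3) gives $\int\varphi(g^{-1}t)\,\nu(dt)=\chi(g)\int\varphi\,d\nu$. Integrating the last display over $t$ therefore yields Lemma 1(iii).

*Condition (c) implies (b).* Let $R$ be Bayes for $\Pi_2$, and put

$$u(g)=\int R(g\theta)\,\Pi_2(d\theta),\qquad v(g)=\int R(g\theta)\,\Pi_1(d\theta).$$

Invariance of the problem gives $u(g)\ge u(e)$, and $v$ is lower semicontinuous by Fatou's lemma. By (A.1),

$$u(e)=\int\{\lambda v+(1-\lambda)u\}\,d\sigma_\lambda\ge\lambda\int v\,d\sigma_\lambda+(1-\lambda)u(e).$$

As $u(e)$ is finite, $\int v\,d\sigma_\lambda\le u(e)$.

Also by (A.1), $\sigma_\lambda*\Pi_2$ is within total variation distance $\lambda$ of $\Pi_2$. By Lemma A.1(ii), $\sigma_\lambda$ converges weakly to some $\sigma$ along a sequence $\lambda\to0$, and

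$$\sigma*\Pi_2=\Pi_2,\qquad\int v\,d\sigma\le u(e). \tag{A.3}$$

The first relation gives $\int u\,d\sigma=u(e)$. Hence $R(g\,\cdot)$ is Bayes for $\sigma$-almost every $g$. If the Bayes risk function is unique, then $v(g)=v(e)$ for all such $g$. So (A.3) gives $\Pi_1(R)\le\Pi_2(R)$.

Suppose instead that $G$ has no nontrivial compact subgroup. Choose $h\in C_c^+$ with $\Pi_2(h)>0$, and let $w(g)=\int h(g\theta)\,\Pi_2(d\theta)$. By Lemma A.1(i), the set $D$ on which $w$ is maximal is nonempty and compact. By (A.3), $w(g)=\int w(gs)\,\sigma(ds)$, so $Ds\subset D$ for every $s$ in the support of $\sigma$.

The set $\{s:Ds\subset D\}$ is a closed subsemigroup of $G$ contained in $D^{-1}D$. A compact subsemigroup of a topological group is a subgroup, so this set is $\{e\}$. Thus $\sigma=\delta_e$, and (A.3) again gives $\Pi_1(R)\le\Pi_2(R)$.

*Condition (a) implies (c).* Fix $h\in C_c^+$. With $dt$ denoting left Haar measure on $G$, put $c(\theta)=\int h(t^{-1}\theta)\,dt$. Properness makes $c$ finite and continuous, and left invariance gives $c(g\theta)=c(\theta)$. Since $c$ vanishes on every orbit that misses the support of $h$, it is bounded. We may rescale $h$ so that $c\le1$.

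Let $\mathcal T=G\cup\{\partial\}$, where $G$ acts on itself by left multiplication and fixes the extra point $\partial$. Let $\nu$ be left Haar measure plus a mass $N$ at $\partial$, and define

$$f_\theta(t)=h(t^{-1}\theta)\quad(t\in G),\qquad f_\theta(\partial)=\{1-c(\theta)\}/N. \tag{A.4}$$

This is an invariant model. Let $S$ denote the right side of (A.2). Then $m^\lambda\le\max(S,1/N)$, and Lemma 1(iii) shows that $m_2$ satisfies the same bound almost everywhere. Since $m_2$ is continuous on $G$,

$$\Pi_2(h)=m_2(e)\le\max(S,1/N).$$

Letting $N\to\infty$ gives (A.2), and Lemma A.2 gives (c).

*Condition (b) implies (c).* In the model (A.4), consider choosing a prediction set $B$ for $T$, of finite $\nu$-measure, with risk

$$R_B(\theta)=r\nu(B)+P_\theta(B^c).$$

This problem is invariant, and its risk functions are lower semicontinuous by Fatou's lemma. We have $\Pi_2(R_B)=1+\int_B(r-m_2)\,d\nu$. For regular $r$, the unique Bayes risk function is therefore that of $B=\{m_2>r\}$.

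Condition (b) now gives Lemma 1(ii) for regular $r$, and hence for all $r$. So $\Pi_2$ is uniformly weakly informative in each of the models (A.4). The preceding argument used only these models, so (c) follows. ∎

**Proof of Theorem 2.** Clearly (a) implies (d). Assume (d). We first show that Lemma 1(ii) holds for every normal mixture $f$. The corresponding $m_2$ is positive, analytic and vanishes at infinity, so its level sets are null.

Suppose that $x_1>x_2$, where $x_i=M_i(m_2\le r)$ for some $r>0$. Choose positive weights with $w_0+w_1+w_2=1$ and

$$w_0+w_1x_2<\gamma<w_0+w_1x_1.$$

This is achieved by taking $w_1$ small and $w_0=\gamma-w_1(x_1+x_2)/2$. Put $r'=w_1r/N$, with the integer $N$ so large that

$$w_0+w_1x_2+w_2M_2(w_2m_2\le r')<\gamma.$$

Let $f_0$ be a spherical normal density with $w_0\sup f_0<r'$. Consider the normal mixture

$$\tilde f=w_0f_0(\cdot-y_0)+\frac{w_1}{N}\sum_{j=1}^Nf(\cdot-y_j)+w_2f(\cdot-y_{N+1}).$$

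Let all mutual distances between the $y_j$ tend to infinity. At any fixed displacement from $y_j$, the contributions of the other terms to $\tilde m_2$ tend to zero. Since level sets are null, dominated convergence gives

$$\tilde M_i(\tilde m_2\le r')\to w_0+w_1x_i+w_2M_i(w_2m_2\le r'),\qquad i=1,2.$$

For widely separated $y_j$ we thus have $\tilde M_2(\tilde m_2\le r')<\gamma<\tilde M_1(\tilde m_2\le r')$. The first inequality shows that $\tilde p_2<\gamma$ on $\{\tilde m_2\le r'\}$, and the second then contradicts (d).

Now take a nonzero $h\in C_c^+$, let $\phi_\varepsilon$ be the $N_k(0,\varepsilon^2I)$ density, and put $f(y)\propto(h*\phi_\varepsilon)(-y)$. By Lemma 1(iii) and continuity, $m_2(0)\le\sup m^\lambda$. Therefore

$$\Pi_2(h*\phi_\varepsilon)\le\sup_g\int(h*\phi_\varepsilon)(\theta+g)\,\Pi^\lambda(d\theta)\le\sup_g\int h(\theta+g)\,\Pi^\lambda(d\theta).$$

Letting $\varepsilon\to0$ gives (A.2), and hence (c).

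The equivalence of (c) and (e) follows from the description of geometrically infinitely divisible laws by Klebanov, Maniya and Melamed (1984). We include the argument for $\mathbb R^k$. If $\hat\rho=1/(1+\psi)$ for a Lévy exponent $\psi$, then (2) holds with $\sigma_\lambda$ the law of $L_{\lambda\mathcal E}$, for which $\hat\sigma_\lambda=1/(1+\lambda\psi)$.

Conversely, (2) gives $\hat\rho=\hat\sigma_\lambda\{\lambda+(1-\lambda)\hat\rho\}$. As $\lambda\to0$, it follows that $\hat\sigma_\lambda\to1$ near the origin, and hence everywhere. The same identity then shows that $\hat\rho$ has no zeros. With $\psi=1/\hat\rho-1$,

$$(1-\hat\sigma_\lambda)/\lambda=\hat\sigma_\lambda\psi\to\psi.$$

So $\psi$ is a continuous limit of compound Poisson exponents, and is a Lévy exponent. ∎

**Proof of Lemma 2.** The density $\omega$ of $\sqrt{\mathcal E}Z$ is strictly decreasing in $|y|$, and tends to $\omega(0)\in(0,\infty]$ as $y\to0$. Put

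$$\omega_s(y)=s^km_2(sy)=\int\omega(y-t'/s)\,M_1(dt').$$

Then $\omega_s\to\omega$ in $L^1$. For fixed $t$, Fatou's lemma gives $\liminf_s s^km_2(t)\ge\omega(0)$. Hence, for every $c<\omega(0)$,

$$\liminf_sp_2(t)\ge\liminf_s\int_{\omega_s\le c}\omega_s\,dy\ge\int_{\omega<c}\omega\,dy.$$

The right side tends to 1 as $c\uparrow\omega(0)$. So $p_2(t)\to1$ for every $t$, and $M_1(p_2\le\gamma)\to0$. ∎

**Proof of Theorem 3.** (i) Let $q(t,t')=\int f_\theta(t)f_\theta(t')\,\Pi_0(d\theta)$. This function is symmetric, and flatness gives $\int q(t,t')\,\nu(dt')=1$ for almost all $t$. From $\Pi_2=\lambda\Pi_1+(1-\lambda)\Pi_2K$ we obtain

$$\lambda\{m_1(t)-m_2(t)\}=(1-\lambda)\int q(t,t')\{m_2(t)-m_2(t')\}\,\nu(dt').$$

Integrate over $A=\{m_2>r\}$. The double integral converges absolutely, and its part over $A\times A$ vanishes by antisymmetry. Thus

$$M_1(A)-M_2(A)=\frac{1-\lambda}{\lambda}\int_A\int_{A^c}q(t,t')\{m_2(t)-m_2(t')\}\,\nu(dt')\,\nu(dt)\ge0.$$

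The inequality is strict if $q>0$ and both $A$ and $A^c$ have positive measure.

(ii) Suppose that $\Pi_2$ is the stated mixture, so that $m_2=\lambda m_1+1-\lambda$. Then $A=\{m_2>r\}$ is an upper level set of $m_1$. Either $m_1\ge1$ on $A$ or $m_1\le1$ on $A^c$. In both cases $M_1(A)\ge M_0(A)$, and therefore $M_1(A)\ge M_2(A)$.

Conversely, consider one Bernoulli observation with success probability $\varphi(\theta)\in(0,1)$. If $\Pi_2(\varphi)>\Pi_0(\varphi)$, then $\{m_2>1\}$ is the event of success, and Lemma 1 gives $\Pi_1(\varphi)\ge\Pi_2(\varphi)$. By shifting and rescaling, for every bounded measurable $\varphi$,

$$(\Pi_2-\Pi_0)(\varphi)>0\quad\text{implies}\quad(\Pi_1-\Pi_2)(\varphi)\ge0.$$

The first linear functional is nonzero, so the second vanishes on its kernel and equals $c$ times the first for some $c\ge0$. Hence $\Pi_2=(\Pi_1+c\Pi_0)/(1+c)$. ∎

**Proof of Theorem 4.** For a prior $\Pi$, choose $r>0$ with $M(m>r)\le1-\gamma\le M(m\ge r)$. If $0\le\varphi\le1$ and $M(\varphi)\ge1-\gamma$, then

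$$r\int\varphi\,d\nu\ge1-\gamma-\int(m-r)_+\,d\nu.$$

Equality can be attained. The minimizers in the definition of $V_\gamma(\Pi)$ are thus exactly the $\varphi$ with

$$M(\varphi)=1-\gamma,\qquad\varphi=1\text{ a.e. on }\{m>r\},\qquad\varphi=0\text{ a.e. on }\{m<r\}. \tag{A.5}$$

The map $\Pi\mapsto m$ is continuous from the weak topology to $L^1(\nu)$, as one sees by approximating $\theta\mapsto f_\theta$ uniformly with a partition of unity. Take $\varphi$ as in (A.5) and a set $B$ of finite measure with $M(B)>1-\gamma$. For each $\eta\in(0,1)$, the function $(1-\eta)\varphi+\eta1_B$ satisfies the constraint for all priors near $\Pi$. So $V_\gamma$ is upper semicontinuous and attains a finite maximum $v$.

The set of $\varphi$ with $0\le\varphi\le1$ and $\int\varphi\,d\nu\le v$ is convex and weak* compact in $L^\infty(\nu)$. For every prior, it contains a $\varphi$ with $M(\varphi)\ge1-\gamma$. By the minimax theorem, it contains a single $\varphi^*$ with $P_\theta(\varphi^*)\ge1-\gamma$ for all $\theta$.

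Let $\Pi$ maximize $V_\gamma$. Then $\varphi^*$ is a minimizer for $\Pi$, so it satisfies (A.5). The set $C=\{p\le\gamma\}$ is a lower level set of $m$, and $M(C)\le\gamma$. Suppose that $\varphi^*>0$ on a subset of $C$ of positive $\nu$-measure. Then $m\ge r$ almost everywhere on that subset, so $C\supset\{m\le r\}$. It follows that

$$M(C)=M(1-\varphi^*)+M(\varphi^*1_C)>\gamma,$$

a contradiction. Hence $P_\theta(C)\le P_\theta(1-\varphi^*)\le\gamma$ for all $\theta$. This proves the first assertion, and also that (iii) implies (i).

Now assume that the $P$-values are uniform. For priors $\Pi$ and $\Pi'$, put $A=\{p>\gamma\}$ and $A'=\{p'>\gamma\}$. The indicator of $A$ satisfies (A.5). Thus $\nu(A)=V_\gamma(\Pi)$, and $A$ has the largest $M$-probability among sets of measure at most $\nu(A)$. The same holds for $A'$ and $\Pi'$.

If (i) holds, then $M'(A)\ge1-\gamma$ for every $\Pi'$. So $V_\gamma(\Pi')\le\nu(A)=V_\gamma(\Pi)$, which is (iii).

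If (iii) holds, then $\nu(A')\le\nu(A)$ for every $\Pi'$. So $M(A')\le1-\gamma$, which is (ii).

If (iii) fails, let $\Pi^*$ be a maximizer and put $\Pi'=(1-\varepsilon)\Pi+\varepsilon\Pi^*$. By upper semicontinuity, $\nu(A')=V_\gamma(\Pi')<v$ for small $\varepsilon>0$. Hence $M^*(A')<1-\gamma$. Since $M'(A')=1-\gamma$, we get $M(A')>1-\gamma$, and (ii) fails. ∎

**Proof of Theorem 5.** Let $\Pi_J$ be Jeffreys' prior, with predictive $M_J$. Let $\hat\theta(t)$ maximize $\ell_\theta(t)$ over $\Theta$. It is continuous in $t$ and satisfies $\hat\theta(\kappa'(\theta))=\theta$. Since $T$ has variance $O(1/n)$ uniformly on $\Theta$, the estimator $\hat\theta$ is uniformly consistent.

Rescaling $\nu_n$ changes neither the $P$-values nor the maximizers. We first take the constant in (5) to be $(2\pi/n)^{k/2}/\int_\Theta(\det\kappa'')^{1/2}d\theta$, and show that

$$\int|m_J-1|\,d\nu_n\to0. \tag{A.6}$$

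For small $\eta>0$, let $D_\eta$ be the set of points of $\mathbb R^k$ within $\eta$ of the boundary of $\Theta$. Its volume tends to zero with $\eta$. If $\hat\theta\notin D_\eta$, then $t=\kappa'(\hat\theta)$, and Laplace's method gives $m_J(t)\to1$ uniformly on this set. Consistency gives $\limsup_nM_J(\hat\theta\in D_\eta)\le\Pi_J(D_{2\eta})$.

For $|u|\le n^{-1/2}$ and large $n$, boundedness of $\kappa''$ near $\Theta$ gives a constant $c>0$ such that

$$\ell_{\hat\theta+u}+\ell_{\hat\theta-u}\ge2(\ell_{\hat\theta+u}\ell_{\hat\theta-u})^{1/2}\ge c\,\ell_{\hat\theta}.$$

Integrating over $u$ shows that $\ell_{\hat\theta}\le Cn^{k/2}\int_{D_{2\eta}}\ell_\theta\,d\theta$ whenever $\hat\theta\in D_\eta$ and $n^{-1/2}\le\eta$. Each $\ell_\theta$ integrates to 1 under $\mu_n$. Hence $\nu_n(\hat\theta\in D_\eta)\le C'\operatorname{vol}(D_{2\eta})$, with $C'$ independent of $n$ and $\eta$. Letting $n\to\infty$ and then $\eta\to0$ proves (A.6).

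Now normalize $\nu_n$ to be a probability measure. By (A.6), the total variation distance $d_n$ between $M_J$ and $\nu_n$ tends to zero. Let $\Pi_n$ be a maximizer, with predictive $M$ and density $m$. Then

$$V_\gamma(\Pi_n)\ge V_\gamma(\Pi_J)\ge1-\gamma-d_n.$$

Put $B=\{m>1\}$, so that $d=M(B)-\nu_n(B)$ is the total variation distance between $M$ and $\nu_n$. If $M(B)\ge1-\gamma$, take $\varphi=(1-\gamma)1_B/M(B)$. Otherwise take $\varphi=1-\gamma1_{B^c}/M(B^c)$. In both cases

$$M(\varphi)=1-\gamma,\qquad\nu_n(\varphi)\le1-\gamma-d\min(\gamma,1-\gamma).$$

Therefore $d\le d_n/\min(\gamma,1-\gamma)$, and the total variation distance between $M$ and $M_J$ tends to zero.

Finally, let $h$ be continuous on $\Theta$. By uniform consistency,

$$\Pi_n(h)=M\{h(\hat\theta)\}+o(1)=M_J\{h(\hat\theta)\}+o(1)=\Pi_J(h)+o(1).\qquad∎$$
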